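\documentclass[9pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\epsilon}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Pri}{\mathcal{P}}
\newcommand{\h}{\mathbf{h}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notes}{Notes}
\newtheorem*{datum}{Datum}

\begin{document}
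\title{Kloosterman sums in short intervals over $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kloosterman sums over the rings $\F_q[t]/(P)$, where $q$ is arbitrary but fixed. For almost all prime moduli $P$, we prove that the Sato--Tate law holds in every interval of size $|P|^\e$, and in every arithmetic progression of size $|P|^{1/4+\e}$. In the same ranges, we obtain power savings for a broad class of trace functions. As an application, we pass the exponent $2/3$ for the divisor function, in all unit classes to almost all prime moduli.
\end{abstract}

\maketitle

\section*{Introduction}
The Kloosterman sums over a finite commutative Frobenius ring $R$, relative to a primitive additive character $\psi$, are the sums
\[K(a)=\sum_{u\in R^\times}\psi(u+au^{-1}).\]
Their low moments are studied by Nica \cite{N}. Behind such moment computations lies the question of how the values $K(a)$ are distributed. The deep case is that of a field. There, Weil's bound allows us to write
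\[K(a)=2|R|^{1/2}\cos\theta(a),\qquad \theta(a)\in[0,\pi],\]
for $a\neq0$. Katz \cite{K88} proved that, as $|R|\to\infty$, the angles $\theta(a)$ become equidistributed for the Sato--Tate measure $\mu=\frac2\pi\sin^2\theta\,d\theta$.

In number-theoretic applications, $a$ seldom runs over the whole ring. Usually $R$ is a quotient of $\Z$ or of $\F_q[t]$, and $a$ runs over a short interval. Completion handles intervals of size larger than $|R|^{1/2}$, the P\'olya--Vinogradov range. Going below this range for prime moduli is a basic open problem. The aim of this paper is to solve it for almost all prime moduli in $\F_q[t]$, whatever the value of $q$.

Fix a non-trivial additive character $\psi$ of $\F_q$. A \emph{prime} is a monic irreducible polynomial in $\F_q[t]$. For a prime $P$ of degree $n$ we put
\[R_P=\F_q[t]/(P),\qquad Q=|P|=q^n.\]
There are about $Q/n$ such primes. We write $K_P(a)$ and $\theta_P(a)$ for the Kloosterman sums and angles relative to the character $\psi_P=\psi\circ\Tr_{R_P/\F_q}$. Let $V_m$ be the space of polynomials of degree less than $m$. An \emph{interval} in $R_P$ is a set $a+V_m$, and a \emph{progression} is a set $a+bV_m$, where $b\neq0$ and $m\leq n$. The \emph{discrepancy} of a set $I\subseteq R_P$ is
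\[\sup_J\Big|\frac{|\{a\in I\setminus\{0\}:\theta_P(a)\in J\}|}{|I\setminus\{0\}|}-\mu(J)\Big|,\]
where $J$ runs over the subintervals of $[0,\pi]$.

\begin{theorem*}
Fix a prime power $q$, and let $\e,\eta>0$. There is $\delta>0$ such that all but $O(Q^{1-\delta})$ primes $P$ of degree $n$ have the following three properties.

Firstly, a set $I\subseteq R_P$ has discrepancy at most $\eta$ whenever it is
\begin{itemize}
\item[\textsc{(i)}] an interval of size at least $Q^\e$, or
\item[\textsc{(ii)}] a progression through $0$ of size at least $Q^\e$, or
\item[\textsc{(iii)}] a progression of size at least $Q^{1/4+\e}$.
\end{itemize}

Secondly, for $\e n\leq m\leq n$ and for every set $B\subseteq R_P^\times$ of size at least $Q^\e$, we have
\[\sum_{b\in B}\Big|\sum_{0\neq h\in V_m}K_P(bh)\Big|\leq|B|\,q^m\,Q^{1/2-\delta}.\]

Thirdly, whenever $q^\nu\geq Q^{3/2-\delta}$, the divisor function on monic polynomials of degree $\nu$ is equidistributed among all the unit classes mod $P$, with relative error $O(Q^{-\delta})$.
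\end{theorem*}

The three parts are established in Theorem~\ref{thm: ST}, Theorem~\ref{thm: short}(iii), and Theorem~\ref{thm: div}. A change of primitive character dilates the parameter $a$. So items \textsc{(ii)} and \textsc{(iii)}, as well as the second part, hold for all primitive characters at once.

The method is not specific to Kloosterman sums. It applies to trace functions $T_P$ that come from one sheaf over $\F_q[t]$, of any rank and any conductor, under a mild ramification hypothesis. Theorem~\ref{thm: short} gives a power saving for $T_P$ in all intervals of size $Q^\e$. If, in addition, the sheaf has few symmetries, it gives a power saving in all progressions of size $Q^{1/4+\e}$. The latter is the range that Burgess \cite{B} reached for multiplicative characters.

Everything follows from one moment inequality, Theorem~\ref{thm: moment}. Its simplest case reads
\[\sum_{\deg P=n}\ \sum_{a\in R_P}\Big|\frac1{q^m}\sum_{h\in V_m}T_P(a+h)\Big|^{2L}\ll Q\]
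for $\e n\leq m\leq n$ and a suitable $L=L(\e)$. An interval without cancellation contributes $q^m$ large terms, so few primes can have such an interval. We prove the inequality by transferring cancellation from smooth moduli to prime moduli. Expanding the power produces complete sums over algebraic surfaces defined over $\F_q$. Over small extensions of $\F_q$, the moments of these complete sums are expressed by short sums to smooth moduli, where van der Corput's method saves a tiny power. Since Frobenius weights are integers, this forces square-root cancellation over \emph{every} extension, for almost all of the surfaces. No monodromy group of these surfaces has to be computed.

Let us turn to earlier work. Over $\Z/p\Z$, the Sato--Tate law in intervals of length $p^{1/2+\e}$ is due to Michel \cite{M}. It was extended in \cite{FKMRRS} to lengths growing faster than $p^{1/2}$. Shorter ranges are known for suitable composite moduli \cite{Pol}. Over $\F_q[t]$, the closest result is that of Sawin and Shusterman \cite{SS}, which extends their work \cite{SS22} on multiplicative characters. For a sheaf of rank $r$ and conductor $c$, with slopes at most $1$ at infinity and no Artin--Schreier constituent, they bound the sum over an interval $I$ by
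\[O\big(|I|^{1/2}Q^{\log_q(2r+c)}\big).\]
This holds for every modulus, and it is much stronger than our bound when $q$ is large in terms of the sheaf and of $\e$. It is trivial, however, once $2r+c\geq q^{1/2}$. The Sato--Tate law involves sheaves of unbounded rank, so it does not follow for any fixed $q$. To our knowledge, it was not known below the P\'olya--Vinogradov range, uniformly in the interval, for almost all prime moduli over any fixed $\F_q$.

Bilinear forms with Kloosterman sums, and with more general trace functions, are treated in \cite{KMS, FKMS, BP}, and in \cite{Bag} over $\F_q[t]$. For prime moduli, these works need the number of terms to exceed a fixed power of the modulus. The exponent $2/3$ for the divisor function is the classical consequence of Weil's bound, due to Hooley, Linnik and Selberg. Over $\Z$ it has been passed for individual classes when the modulus factors well, see \cite{Irv, Kh, GM}. Over $\F_q[t]$, Sawin \cite{Saw} obtains an exponent that tends to $1$ as $q\to\infty$.

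Our results have clear limits. They allow exceptional moduli, and the power saved is exponentially small in $1/\e$. They do not address moduli in $\Z$, nor Katz's horizontal conjecture, in which $a$ is fixed and only the modulus varies.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation} We write $\Pri_e$ for the set of primes of degree $e$, and $\E$ for the average over a finite set. Implied constants may depend on $q$, on the sheaf under discussion, and on fixed parameters such as $\e$, $\eta$ or the order of a moment. They never depend on degrees, primes, intervals or coefficients.

\subsection{Sheaves} Fix a prime number $\ell\nmid q$, and identify $\overline{\Q}_\ell$ with $\C$. A \emph{Weil number} of weight $v\in\Z$ is an algebraic number whose conjugates all have absolute value $q^{v/2}$. Let $\sG$ be a lisse $\overline{\Q}_\ell$-sheaf on a variety over $\F_q$. We write $t_{\sG,e}$ for its trace function on $\F_{q^e}$-points. The sheaf is \emph{pure of weight $v$} if its Frobenius eigenvalues at such points are Weil numbers of weight $ev$, for every $e$. In that case $\overline{t_{\sG,e}}$ is the trace function of the twisted dual $\sG^\vee(-v)$. We say that $\sG$ is \emph{$M$-integral} if these eigenvalues become algebraic integers upon multiplication by $q^{Me}$.

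We use three theorems of Deligne.
\begin{itemize}
\item[(D1)] If $\sG$ is pure of weight $v$, and $f$ is a morphism of varieties, then $R^if_!\sG$ is mixed of integer weights at most $v+i$ \cite[3.3.1]{D}.
\item[(D2)] The irreducible constituents of a mixed lisse sheaf on a smooth curve are pure \cite[3.4.1]{D}.
\item[(D3)] If $\sG$ is $M$-integral, then so is $R^if_!\sG$ \cite[XXI, 5.2.2]{SGA}.
\end{itemize}

Now let $\sG$ be lisse on a dense open set $W\subseteq\A^1$. Its \emph{conductor} $\cond\sG$ is the sum of its rank, the number of geometric points of $\mathbb{P}^1\setminus W$, and the Swan conductors at these points. Passing to the dual or to a constituent does not increase the conductor, and
\[\cond(\sG\otimes\sH)\leq\rk\sG\cdot\rk\sH\cdot(\cond\sG+\cond\sH).\]
The trace formula reads
\begin{align}\label{eq: trace}
\sum_{x\in W(\F_{q^e})}t_{\sG,e}(x)=\Tr(\mathrm{Fr}^e\mid H^2_c)-\Tr(\mathrm{Fr}^e\mid H^1_c).
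\end{align}
Here $H^2_c$ is the space of geometric coinvariants of $\sG$, twisted by $(-1)$. By the Euler--Poincar\'e formula, $\dim H^1_c\leq\rk\sG\cdot\cond\sG$. If $\sG$ is pure of weight $v$, then $H^2_c$ has weight $v+2$, and $H^1_c$ has weights at most $v+1$. See \cite[Chs.1--2]{K88} for these facts.

The following lemma is of a standard kind, and we include the short proof.

\begin{lem}\label{lem: pull}
Let $\sG$ be lisse on a locally closed subvariety $X\subseteq\A^N$. Let $f:\A^1\to\A^N$ be given by polynomials over $\overline{\F}_q$ of degree at most $m$, where $m\geq1$, and assume that $W=f^{-1}(X)$ is dense. Then $\cond f^*\sG\ll m$.
\end{lem}

\begin{proof}
Choose a lattice in $\sG$, and reduce it modulo the maximal ideal. By noetherian induction and the primitive element theorem, $X$ is a finite union of pieces $C\cap\{g\neq0\}$, with $C$ closed, over each of which the reduction is trivialized by a finite \'etale Galois cover $\Phi(x,z)=0$. Here $g$ and $\Phi$ are polynomials, and $\Phi$ is monic in $z$. These data do not depend on $f$.

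The generic point of $\A^1$ maps into one of the pieces. Then $W$ contains $\{g\circ f\neq0\}$, so it omits $O(m)$ points. Let $Y\to\mathbb{P}^1$ be the smooth completion of a component of the pulled-back cover. The curve $\Phi(f(y),z)=0$ has degree $O(m)$ in $y$ and $O(1)$ in $z$, so $Y$ has genus $O(m)$. By the Hurwitz formula, the discriminant of $Y\to\mathbb{P}^1$ has degree $O(m)$. The kernel of reduction is a pro-$\ell$ group, so wild inertia acts on $f^*\sG$ through the Galois group of $Y$. At each point, the slopes of $f^*\sG$ are therefore bounded by the local exponent of the discriminant.
\end{proof}

\section{Rough sheaves}\label{sec: rough}

\subsection{Roughness} In this subsection, sheaves are non-zero and lisse on dense open subsets of $\A^1$ over $\overline{\F}_q$.

\begin{defn}
A sheaf is \emph{rough} if each of its irreducible constituents is ramified at some point of $\A^1$.
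\end{defn}

Roughness is preserved by duality and by affine changes of variable. A rough sheaf has no trivial constituent, so its $H^2_c$ vanishes.

\begin{lem}\label{lem: isolated}
Let $\sG$ and $\sH$ be lisse outside disjoint finite sets $Z,Z'\subseteq\A^1$. If $\sG$ is rough, then so is $\sG\otimes\sH$.
\end{lem}

\begin{proof}
We may assume that $\sG$ and $\sH$ are irreducible. Then $\sG\otimes\sH$ is semisimple, by Chevalley's theorem. Suppose that it has a constituent $\sL$ which is unramified on $\A^1$. Then $\sG$ embeds in $\sH^\vee\otimes\sL$, which is unramified along $Z$. So $\sG$ is unramified on $\A^1$, a contradiction.
\end{proof}

\begin{lem}\label{lem: slopes}
A sheaf is rough if it has no trivial constituent, and all its slopes at infinity are less than $1$.
\end{lem}

\begin{proof}
A non-trivial irreducible lisse sheaf on $\A^1$ has $H^0_c=H^2_c=0$. Its Euler characteristic, which is the rank minus the Swan conductor at infinity, is thus at most $0$. So some slope is at least $1$.
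\end{proof}

\subsection{Families} We need trace functions that are defined for all primes at once.

\begin{defn}
A \emph{family} is a non-zero lisse sheaf $\sF$ on a dense open set $U\subseteq\A^2$ over $\F_q$, which is pure of weight $0$, is $M$-integral for some integer $M$, and has all its traces in some number field $E$.
\end{defn}

We take $E$ to be Galois over $\Q$. The eigenvalues of $\sF^\vee$ are the complex conjugates of those of $\sF$, so $\sF^\vee$ is a family with the same $M$ and $E$. For a prime $P\in\Pri_n$ with a root $\xi$, we define $T_P:R_P\to\C$ by
\[T_P(y)=t_{\sF,n}(\xi,y(\xi)),\]
the value being $0$ off $U$. This does not depend on the choice of $\xi$, and $|T_P|\leq\rk\sF$.

For $\xi\in\overline{\F}_q$, let $\sF_\xi$ be the restriction of $\sF$ to $\{y:(\xi,y)\in U\}$. For all but finitely many $\xi$ this set is dense in $\A^1$, and $\cond\sF_\xi\ll1$ by Lemma~\ref{lem: pull}.

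\begin{defn}
A family $\sF$ is \emph{rough} if $\sF_\xi$ is rough for all but finitely many $\xi$. It is \emph{strongly rough} if, in addition, for all but finitely many $\xi$ the sheaves
\begin{align}\label{eq: pairs}
\sF_\xi\otimes\gamma^*\sF_\xi,\qquad\sF_\xi^\vee\otimes\gamma^*\sF_\xi
\end{align}
are rough for all but $O(1)$ affine maps $\gamma(y)=a+by$, $b\neq0$, over $\overline{\F}_q$.
\end{defn}

If $\sF$ is merely rough, then Lemma~\ref{lem: isolated} already shows that the sheaves \eqref{eq: pairs} are rough for all but $O(1)$ translations $\gamma$.

\subsection{Some examples} Let $f,g\in\F_q(t,y)$, with $f\neq0$, and let $\chi$ be a multiplicative character of $\F_q$. The functions
\[T_P(y)=\chi\big(\mathrm{N}_{R_P/\F_q}f(t,y)\big)\,\psi_P(g(t,y))\]
come from a family of rank one. View $f$ and $g$ as functions of $y$ over the algebraic closure of $\F_q(t)$. The family is rough if $g$ has a finite pole of order prime to $q$. It is also rough if $f$ has a finite zero whose order is not a multiple of the order of $\chi$.

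Our main example comes from the Kloosterman sheaf $\sK$ on $\A^1\setminus\{0\}$, normalized to weight $0$. It has rank $2$, and its Frobenius eigenvalues at $a$ are $-\exp(\pm i\theta(a))$. It is unipotent at $0$, its slopes at infinity equal $1/2$, and its geometric monodromy group is $\mathrm{SL}_2$ \cite[4.1.1, 7.4.1, 11.1]{K88}. We view $\Sym^k\sK$ as a family that does not depend on $\xi$. Since Kloosterman sums are cyclotomic integers, we may take $M=k$, and let $E$ be generated by $\sqrt q$ and the values of $\psi$. Here $T_P(0)=0$, and
\begin{align}\label{eq: sym}
T_P(a)=(-1)^k\,\frac{\sin((k+1)\theta_P(a))}{\sin\theta_P(a)}\qquad(a\neq0).
\end{align}

\begin{lem}\label{lem: kl}
For each $k\geq1$, the family $\Sym^k\sK$ is strongly rough.
\end{lem}

\begin{proof}
The sheaf $\sG=\Sym^k\sK$ is self-dual and geometrically irreducible, of rank at least $2$. Its slopes at infinity are at most $1/2$, so it is rough by Lemma~\ref{lem: slopes}. If $\gamma(0)\neq0$, then $\sG\otimes\gamma^*\sG$ is rough by Lemma~\ref{lem: isolated}.

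Now let $\gamma(y)=by$ with $b\neq1$. Suppose that $\gamma^*\sK\simeq\sK\otimes\sL$ geometrically, with $\sL$ of rank one. Unipotence at $0$ shows that $\sL$ is unramified on $\A^1$. Its slope at infinity is at most $1/2$, so $\sL$ is trivial by Lemma~\ref{lem: slopes}. By \eqref{eq: trace}, the sum $\sum_{a\neq0}K(a)K(ab)$ over a large finite field $R\ni b$ then has absolute value asymptotic to $|R|^2$. But orthogonality evaluates this sum as $-|R|-1$. So there is no such $\sL$.

By the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{K90}, the geometric monodromy group of $\sK\oplus\gamma^*\sK$ is $\mathrm{SL}_2\times\mathrm{SL}_2$. Hence $\sG\otimes\gamma^*\sG$ is irreducible, and Lemma~\ref{lem: slopes} shows that it is rough.
\end{proof}

\section{Smooth moduli}\label{sec: smooth}
The Gowers norms of a function $\phi$ on a finite field $R$ are given by
\[\|\phi\|_{U^d}^{2^d}=\E_{z\in R^d}\ \E_{y\in R}\prod_{\omega\in\{0,1\}^d}\mathcal{C}^{|\omega|}\phi(y+\omega\cdot z),\]
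where $d\geq1$, and $\mathcal{C}$ is complex conjugation.

\begin{lem}\label{lem: gowers}
Let $\sG$ be lisse and pure of weight $0$ on a dense open subset of $\A^1$ over $R$, and let $\phi$ be its trace function, extended by zero. If $\sG$ is rough, then
\[\|\phi\|_{U^d}^{2^d}\ll|R|^{-1/2},\]
with a constant depending only on $d$ and $\cond\sG$.
\end{lem}

\begin{proof}
Let $Z$ be the set of omitted geometric points. For all but $O(|R|^{d-1})$ vectors $z$, no $\omega\cdot z$ with $\omega\neq0$ lies in $Z-Z$. For such $z$, the factors with $\omega\neq0$ are lisse along $Z$. By Lemma~\ref{lem: isolated}, the product is then the trace function of a rough sheaf, of weight $0$ and bounded conductor. Its average is $O(|R|^{-1/2})$ by \eqref{eq: trace}.
\end{proof}

\begin{lem}\label{lem: vdc}
Let $\pi_0,\dots,\pi_d$ be distinct primes of degree $e\leq m/2$, where $d\geq1$. Let $\phi_j$ be a function on $R_{\pi_j}$, with $|\phi_j|\leq1$ for $j\geq1$. Then
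\[\Big|\E_{h\in V_m}\prod_{j=0}^d\phi_j(h)\Big|\leq\|\phi_0\|_{U^d}.\]
\end{lem}

\begin{proof}
Replace $h$ by $h+\pi_1u_1+\dots+\pi_du_d$, and average over $u_1,\dots,u_d\in V_e$. This changes nothing, since $\pi_jV_e\subseteq V_m$. Now fix $h$. For $j\geq1$, the factor $\phi_j$ does not depend on $u_j$. Applying the Cauchy--Schwarz inequality once for each $u_j$ removes these factors. It bounds the $2^d$-th power of the absolute value of the average over $u$ by
\[\E_{u^{(0)},u^{(1)}\in V_e^d}\ \prod_{\omega\in\{0,1\}^d}\mathcal{C}^{|\omega|}\phi_0\Big(h+\sum_{j=1}^d\pi_ju_j^{(\omega_j)}\Big).\]
Each $\pi_jV_e$ is a complete set of residues mod $\pi_0$, so this equals $\|\phi_0\|_{U^d}^{2^d}$.
\end{proof}

\begin{notes}
Lemma~\ref{lem: vdc} is the modular van der Corput method of Heath-Brown \cite{HB} and of Graham and Ringrose \cite{GR}. Gowers norms of trace functions over prime fields were estimated by Fouvry, Kowalski and Michel \cite{FKM}. Roughness makes such an estimate available in every characteristic.
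\end{notes}

\section{Moments over small primes}\label{sec: small}
The following is in force throughout this section and the next.

\begin{datum}
$\Gamma$ is the group of translations $y\mapsto a+y$, the group of dilations $y\mapsto by$, or the group of all affine maps $y\mapsto a+by$. Its dimension is $r\in\{1,2\}$. The family $\sF$ is rough in the first case, and strongly rough in the other two. We fix an integer $s\geq1$, and we put $L=6s\cdot4^s$.
\end{datum}

To a tuple $\h=(h_1,\dots,h_{2L})\in V_m^{2L}$ we attach the complete sums
\[A(\pi)=\sum_{\gamma\in\Gamma(R_\pi)}\ \prod_{i=1}^LT_\pi(\gamma h_i)\,\overline{T_\pi(\gamma h_{L+i})},\]
one for each prime $\pi$. We then put
\[X_e=\sum_{\pi\in\Pri_e}A(\pi),\qquad Y_e=\sum_{\pi\in\Pri_e}|A(\pi)|^2.\]
Square-root cancellation would mean that $|X_e|^2\ll q^{e(r+1)}$, and the next possible weight corresponds to $q^{e(r+2)}$. The point of the following proposition is that its exponent $r+5/3$ is less than $r+2$.

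\begin{prop}\label{prop: small}
If $e$ is large enough and $e\leq m/2$, then
\[\E_{\h}Y_e^s\leq\E_{\h}|X_e|^{2s}\ll q^{se(r+5/3)}.\]
\end{prop}

\begin{proof}
Expanding, and averaging over each $h_i$ separately, we get
\begin{align}\label{eq: swap}
\E_{\h}|X_e|^{2s}=\sum_{(\pi_j,\gamma_j)}\Big|\E_{h\in V_m}\prod_{j=1}^sT_{\pi_j}(\gamma_jh)\,\overline{T_{\pi_{s+j}}(\gamma_{s+j}h)}\Big|^{2L}.
\end{align}
The sum is over $\pi_1,\dots,\pi_{2s}\in\Pri_e$ and $\gamma_j\in\Gamma(R_{\pi_j})$. The part with $\pi_j=\pi_{s+j}$ for all $j\leq s$ equals $\E_\h Y_e^s$. This proves the first inequality.

In each term of \eqref{eq: swap}, group the indices $j$ into \emph{blocks} according to the value of $\pi_j$. Consider a block whose prime has a root $\xi$. The product of its factors is the trace function of a tensor product of sheaves $\gamma_j^*\sF_\xi$ and $\gamma_j^*\sF_\xi^\vee$. This sheaf has weight $0$ and bounded conductor. We call the block rough if the sheaf is rough. As $e$ is large, $\xi$ is not one of the finitely many exceptions allowed in Section~\ref{sec: rough}.

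Suppose that some block is rough. Apply Lemma~\ref{lem: vdc} with this block as $\phi_0$ and with $d=2s$, adding further primes that carry the constant function $1$. By Lemma~\ref{lem: gowers}, the average over $h$ is $O(q^{-e/2^{2s+1}})$. Its $2L$-th power is $O(q^{-6se})$. There are at most $q^{6se}$ terms in \eqref{eq: swap}, so the terms having a rough block contribute $O(1)$.

The remaining terms are bounded, and we count them. There are $O(1)$ partitions of the indices into blocks. So it suffices to prove the following claim: a non-rough block of size $u$ can be filled with a prime and with maps $\gamma_j$ in $O(q^{eu(r/2+5/6)})$ ways.

A block of size $1$ is always rough. For $u=2$, a change of variable, and possibly a duality, turns the sheaf into one of the two in \eqref{eq: pairs}, with $\gamma=\gamma_2\gamma_1^{-1}$. So the prime and $\gamma_1$ leave $O(1)$ choices for $\gamma_2$. The count is $O(q^{e(r+1)})$, which is enough. For $u\geq3$ and $r=1$, the trivial count $q^{e(u+1)}\leq q^{4eu/3}$ is enough.

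Finally, let $u\geq3$ and $r=2$. Let $Z$ be the set of points omitted by $\sF_\xi$. Join two indices $i\neq j$ of the block if $\gamma_i^{-1}(Z)$ meets $\gamma_j^{-1}(Z)$. By Lemma~\ref{lem: isolated}, this graph has no isolated vertex. So it has a rooted spanning forest with at most $u/2$ trees. Fix the forest and the prime. At a root there are at most $q^{2e}$ choices for the map. At any other vertex $j$, with parent $i$, the map $\gamma_j$ sends some point of $\gamma_i^{-1}(Z)$ into $Z$. Once $\gamma_i$ is chosen, this leaves $O(q^e)$ choices. Including the prime, the count is
\[O\big(q^{e(1+u+u/2)}\big)=O\big(q^{11eu/6}\big),\]
as claimed.
\end{proof}

\begin{defn}
A tuple $\h\in V_m^{2L}$ is \emph{typical} if one of its entries differs from all the others, and
\[|X_e|^2+Y_e\leq q^{e(r+11/6)}\qquad\textrm{whenever }m/4\leq e\leq m/2.\]
\end{defn}

\begin{cor}\label{cor: typical}
The proportion of tuples in $V_m^{2L}$ which are not typical is $O(q^{-sm/24})$.
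\end{cor}

\begin{proof}
The first condition fails for a proportion $O(q^{-Lm})$. By Markov's inequality, the second one fails at a given $e$ for a proportion $O(q^{-se/6})$. Now sum over $e\geq m/4$.
\end{proof}

\section{Moments over large primes}\label{sec: large}
We now show that typicality, a condition on primes of degree at most $m/2$, controls all primes of degree at least $m$. The link is the fact that a power sum with few terms cannot stay small.

\begin{lem}\label{lem: power}
Given a number field $E$ and integers $N,M,v$, there is $c>0$ with the following property. Let $S_e=\sum c_\alpha\alpha^e$ be a finite sum over distinct Weil numbers $\alpha$, with non-zero integer coefficients, such that $S_e\in E$ for all $e\geq1$. Let $S'_e$ be its part of weight $v$. Assume that $S'_e$ has at least one and at most $N$ terms, and that $q^M\alpha$ is an algebraic integer for each of them. Then
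\[|S'_e|\geq c\,q^{ev/2}\]
for at least one $e$ among any $N$ consecutive positive integers.
\end{lem}

\begin{proof}
The sequence $S_e$ determines the numbers $\alpha$. So $\mathrm{Gal}(\overline{\Q}/E)$ permutes them, and it preserves their weights. If $\alpha$ has weight $v$, then $q^M\alpha$ is thus an algebraic integer of degree at most $N[E:\Q]$, whose conjugates have absolute value $q^{M+v/2}$. There are only finitely many such numbers.

Let $z_1,\dots,z_k$ be the numbers $\alpha q^{-v/2}$ occurring in $S'_e$, and let $c_1,\dots,c_k$ be their coefficients. The Vandermonde matrix $(z_j^i)$, where $0\leq i<k$, belongs to a fixed finite set of invertible matrices. It maps the vector $(c_jz_j^e)_j$ to the vector $(S'_{e+i}\,q^{-(e+i)v/2})_i$. The entries of the former vector have absolute value at least $1$, and the claim follows.
\end{proof}

\begin{prop}\label{prop: transfer}
Let $m$ be large enough, and let $\h\in V_m^{2L}$ be typical. Then $X_n\ll q^{n(r+1)/2}$ for all $n\geq m$.
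\end{prop}

\begin{proof}
\emph{Step 1: the sums $A(\pi)$ as traces.} Let $\Omega\subseteq\A^{1+2L}\times\Gamma$ be the open set of points $(\xi,y_1,\dots,y_{2L},\gamma)$ such that $(\xi,\gamma y_i)\in U$ for all $i$. Along these $2L$ maps, pull back $\sF$ for $i\leq L$, and $\sF^\vee$ for $i>L$. Let $\sL$ be the tensor product of the pullbacks, and let $\mathrm{pr}:\Omega\to\A^{1+2L}$ be the projection. Fix a finite stratification of $\A^{1+2L}$ over $\F_q$ on whose strata the sheaves $R^i\mathrm{pr}_!\sL$, $0\leq i\leq2r$, are lisse. So far, nothing depends on $\h$.

Let $f(\xi)=(\xi,h_1(\xi),\dots,h_{2L}(\xi))$. One stratum has a dense open preimage $W\subseteq\A^1$ under $f$. In the Grothendieck group of lisse sheaves on $W$ over $\F_q$, write
\[\sum_i(-1)^i[f^*R^i\mathrm{pr}_!\sL]=\sum_jc_j[\sG_j],\]
where the $\sG_j$ are irreducible and pairwise non-isomorphic, and the $c_j$ are non-zero integers. The sum on the right may be empty. We have $\sum|c_j|\rk\sG_j\ll1$. By Lemma~\ref{lem: pull}, $W$ omits $O(m)$ points, and $\cond\sG_j\ll m$. By (D1)--(D3), each $\sG_j$ is $2LM$-integral, and pure of some integer weight $w_j\leq2r$.

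Put $a_e=\sum c_j\,t_{\sG_j,e}$. By base change and the trace formula, $a_e(\xi)$ is the sum of the traces of $\sL$ over the $\F_{q^e}$-points above $f(\xi)$. Hence $a_e(\xi)\in E$. Moreover, $a_e(\xi)=A(\pi)$ whenever $\xi\in W(\F_{q^e})$ is a root of a prime $\pi\in\Pri_e$.

We will apply Lemma~\ref{lem: power} to eigenvalues on groups $H^2_c$. These have the required integrality. Indeed, the $e$-th power of an eigenvalue on the geometric coinvariants is an eigenvalue at any point of $W(\F_{q^e})$.

\emph{Step 2: all the weights $w_j$ are at most $r$.} Suppose that the largest weight $w$ satisfies $r+1\leq w\leq2r$. Consider
\[S_e=\sum_{\xi\in W(\F_{q^e})}|a_e(\xi)|^2\in E.\]
Apply \eqref{eq: trace} to the sheaves $\sG_i\otimes\sG_j^\vee(-w_j)$. This expresses $S_e$ as a power sum of Weil numbers, of weights at most $2w+2$. The part $S_e'$ of weight $2w+2$ comes from the groups $H^2_c$ with $w_i=w_j=w$, so it has $O(1)$ terms. The rest is $O(mq^{e(w+1/2)})$.

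The part $S'_e$ is not empty. For $\sG_i\otimes\sG_j^\vee$ is semisimple, so Frobenius acts semisimply on its geometric coinvariants. By Schur's lemma, the eigenvalue $1$ occurs there once if $i=j$, and not at all otherwise. Hence the Weil number $q^{w+1}$ occurs in $S_e$ with coefficient $\sum_{w_j=w}c_j^2>0$.

As $m$ is large, Lemma~\ref{lem: power} gives some $e\in[m/4,m/2]$ with $S_e\gg q^{e(w+1)}$. On the other hand, only $O(q^{e/2})$ elements of $\F_{q^e}$ have degree less than $e$ over $\F_q$, and $|a_e|^2\ll q^{ew}$. Therefore
\[S_e\leq eY_e+O(q^{e(w+1/2)})\ll e\,q^{e(r+11/6)}+q^{e(w+1/2)}.\]
Since $w+1\geq r+2$, this is a contradiction for large $m$.

\emph{Step 3: there is no main term.} Now consider instead
\[S_e=\sum_{\xi\in W(\F_{q^e})}a_e(\xi)\in E.\]
By Step 2 and \eqref{eq: trace}, we have
\begin{align}\label{eq: top}
S_e=S'_e+O(mq^{e(r+1)/2})
\end{align}
for all $e\geq1$, where the part $S'_e$ of weight $r+2$ has $O(1)$ terms. Step 2 also gives $a_e\ll q^{er/2}$. The sums $S_e$ and $eX_e$ differ by the points of degree less than $e$, and by the points omitted from $W$. Hence, for all $e\geq1$,
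\begin{align}\label{eq: compare}
|S_e-eX_e|\ll q^{e(r+1)/2}+m\max_{\pi\in\Pri_e}|A(\pi)|.
\end{align}
The maximum is at most $Y_e^{1/2}$. By typicality, $S'_e\ll m\,q^{e(r/2+11/12)}$ for every $e\in[m/4,m/2]$. This is $o(q^{e(r+2)/2})$ as $m\to\infty$. So Lemma~\ref{lem: power} shows that, for large $m$, the sum $S'_e$ has no terms at all.

\emph{Step 4: conclusion.} We claim that $A(P)\ll q^{n(r+1)/2}$ for each $P\in\Pri_n$. For $r=1$ this is the trivial bound. Let $r=2$, let $\xi$ be a root of $P$, and let $Z$ be the set omitted by $\sF_\xi$. Some entry $h_i$ differs from all the others, and it still does mod $P$, as $m\leq n$. Write $\gamma(y)=a+by$. For all but $O(1)$ values of $b$, the set $Z-bh_i(\xi)$ is disjoint from the sets $Z-bh_j(\xi)$ with $j\neq i$. For those $b$, the sum over $a$ is $O(q^{n/2})$, by Lemma~\ref{lem: isolated} and \eqref{eq: trace}. The other values of $b$ contribute $O(q^n)$. This proves the claim.

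Now take $e=n$ in \eqref{eq: top} and \eqref{eq: compare}. We get $nX_n\ll m\,q^{n(r+1)/2}$, as desired.
\end{proof}

\begin{thm}\label{thm: moment}
Let $\e>0$, and take $s=\lceil36/\e\rceil$. For $\e n\leq m\leq n$, and for any function $\alpha:V_m\to\C$ with $|\alpha|\leq1$, we have
\[\sum_{P\in\Pri_n}\ \sum_{\gamma\in\Gamma(R_P)}\Big|\E_{h\in V_m}\alpha(h)\,T_P(\gamma h)\Big|^{2L}\ll Q^{(r+1)/2}.\]
\end{thm}

\begin{proof}
We may assume that $n$ is large. Expanding the power, we see that the left-hand side is at most $\E_\h|X_n|$. The typical tuples contribute $O(Q^{(r+1)/2})$, by Proposition~\ref{prop: transfer}. By Corollary~\ref{cor: typical}, the other tuples have proportion $O(Q^{-3/2})$. For them we use the trivial bound $X_n\ll Q^{r+1}$. Their contribution is $O(Q^{r-1/2})$, which is acceptable since $r\leq2$.
\end{proof}

\begin{notes}
Exchanging the two averages in a moment, and then reading off bounds on weights, is the idea of Xu's stratification method \cite{Xu}, developed further in \cite{FKMS}. Step 2 is a quantitative form of the mean-square criterion for weights used there. In those works the moments are known over all extension fields. Here they are known only in degrees up to $m/2$, while the conductor grows with $m$. Lemmas~\ref{lem: pull} and \ref{lem: power} make this limited range sufficient.
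\end{notes}

\section{Short sums}\label{sec: short}

\begin{thm}\label{thm: short}
For each $\e>0$ there is $\delta>0$, depending only on $\e$, such that each of the following holds for all but $O(Q^{1-\delta})$ primes $P\in\Pri_n$.
\begin{itemize}
\item[(i)] (Intervals) Let $\sF$ be a rough family. Then, for every interval $I$ of size at least $Q^\e$,
\[\Big|\sum_{y\in I}T_P(y)\Big|\leq|I|\,Q^{-\delta}.\]
\item[(ii)] (Progressions) Let $\sF$ be a strongly rough family. Then the same bound holds for every progression $I$ of size at least $Q^{1/4+\e}$.
\item[(iii)] (Bilinear sums) Let $\sF$ be a strongly rough family. Let $\e n\leq m\leq n$, and let $\alpha:V_m\to\C$, with $|\alpha|\leq1$, be given independently of $P$. Then, for every set $B\subseteq R_P^\times$ of size at least $Q^\e$,
\[\sum_{b\in B}\Big|\sum_{h\in V_m}\alpha(h)\,T_P(bh)\Big|\leq|B|\,q^m\,Q^{-\delta}.\]
\end{itemize}
\end{thm}

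\begin{proof}
We may assume that $\e<1$ and that $n$ is large. In each part, $\mathcal{M}(P)$ denotes the sum over $\gamma$ in Theorem~\ref{thm: moment}.

(i) Take $\Gamma$ to be the group of translations, $\alpha=1$, and $m=\lceil\e n\rceil$. All but $O(Q^{1-\e/2})$ primes have $\mathcal{M}(P)\leq Q^{\e/2}$. The average of $T_P$ over $a+V_m$ occurs $q^m$ times in $\mathcal{M}(P)$. So its absolute value is at most $Q^{-\e/(4L)}$. A longer interval is a disjoint union of such intervals.

(ii) Take $\Gamma$ to be the affine group. We apply Theorem~\ref{thm: moment} with $\e/2$ in place of $\e$, and with $\alpha=1$ on $V_j$, where $j=\lceil\e n/2\rceil$. All but $O(Q^{1-\e})$ primes have $\mathcal{M}(P)\leq Q^{1/2+\e}$. Let $I=a+bV_m$, where $(1/4+\e)n\leq m\leq n$. As $V_{m-j}V_j\subseteq V_m$, we have
\[\E_{y\in I}T_P(y)=\E_{u\in V_m}\ \E_{0\neq v\in V_{m-j}}\ \E_{h\in V_j}T_P(a+bu+bvh).\]
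The affine maps $y\mapsto a+bu+bvy$ are pairwise distinct. Their number is
\[q^m(q^{m-j}-1)\gg Q^{1/2+3\e/2}.\]
By H\"older's inequality, $|\E_{y\in I}T_P(y)|^{2L}\ll Q^{-\e/2}$.

(iii) Take $\Gamma$ to be the group of dilations. All but $O(Q^{1-\e/2})$ primes have $\mathcal{M}(P)\leq Q^{\e/2}$. For these primes, H\"older's inequality gives
\[\E_{b\in B}\Big|\E_{h\in V_m}\alpha(h)\,T_P(bh)\Big|\leq\big(\mathcal{M}(P)/|B|\big)^{1/(2L)}\leq Q^{-\e/(4L)}.\qedhere\]
\end{proof}

The shift in part (ii) is that of Burgess \cite{B}, in the form used for Kloosterman fractions by Friedlander and Iwaniec \cite{FI}. In part (iii) there are at most $n$ values of $m$. So, after decreasing $\delta$, the bound with $\alpha=1$ holds for all $m$ at once. For $\sF=\sK$, this is the second part of the theorem in the Introduction.

For progressions through $0$ we can go below the exponent $1/4$, at the cost of the power saving. The argument is the usual Tur\'an--Kubilius one.

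\begin{cor}\label{cor: zero}
Let $\sF$ be a strongly rough family, and let $\e,\eta>0$. There is $\delta>0$ such that, for all but $O(Q^{1-\delta})$ primes $P\in\Pri_n$, we have
\[\Big|\E_{h\in V_m}T_P(bh)\Big|\leq\eta\]
whenever $b\in R_P^\times$ and $\e n\leq m\leq n$.
\end{cor}

\begin{proof}
Let $\kappa>0$ be small. For $h\in V_m$, let $\omega(h)$ be the number of primes $\pi\mid h$ with $\kappa m\leq\deg\pi\leq m/2$. The events $\pi\mid h$ are pairwise independent on $V_m$. So $\omega$ has mean $H=\sum_\pi|\pi|^{-1}$, and variance at most $H$. Note that $H\to\log(1/(2\kappa))$ as $m\to\infty$. By the Cauchy--Schwarz inequality,
\[\E_{h\in V_m}T_P(bh)=\frac1H\sum_{\kappa m\leq j\leq m/2}q^{-j}\sum_{\pi\in\Pri_j}\ \E_{h\in V_{m-j}}T_P(b\pi h)+O(H^{-1/2}).\]
Fix $\kappa$ so that the error term is at most $\eta/2$ for large $n$. Then apply Theorem~\ref{thm: short}(iii) with $\kappa\e/2$ in place of $\e$, with $\alpha=1$, and with $B=b\,\Pri_j$. It saves a power of $Q$ for each $j$, uniformly in $b$. So the first term is at most $\eta/2$ for large $n$.
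\end{proof}

\section{The Sato--Tate law}\label{sec: ST}

\begin{thm}\label{thm: ST}
Let $\e,\eta>0$. There is $\delta>0$ such that the following holds for all but $O(Q^{1-\delta})$ primes $P\in\Pri_n$. Every interval of size at least $Q^\e$, every progression through $0$ of size at least $Q^\e$, and every progression of size at least $Q^{1/4+\e}$, has discrepancy at most $\eta$.
\end{thm}

\begin{proof}
The functions $\sin((k+1)\theta)/\sin\theta$, for $k\geq0$, span a dense subspace of $C[0,\pi]$. Those with $k\geq1$ have mean zero for $\mu$. As $\mu$ has no atoms, there are $k_0$ and $\eta_0>0$, depending only on $\eta$, with the following property: a set has discrepancy at most $\eta$ as soon as the averages of \eqref{eq: sym} over its non-zero elements are at most $\eta_0$ in absolute value, for $1\leq k\leq k_0$.

The families $\Sym^k\sK$ are strongly rough, by Lemma~\ref{lem: kl}. Apply Theorem~\ref{thm: short}(i), Theorem~\ref{thm: short}(ii) and Corollary~\ref{cor: zero} to each of these $k_0$ families, and take the union of the exceptional sets.
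\end{proof}

Every primitive character of $R_P$ has the form $y\mapsto\psi_P(cy)$ with $c\neq0$, and its Kloosterman sums are $K_P(c^2a)$; see \cite[Secs.2--3]{N}. So, for almost all $P$ and for every primitive character, the Kloosterman sums take each sign about half of the time on the polynomials of degree less than $\e n$.

\section{The divisor function}\label{sec: div}
Let $d(f)$ be the number of monic divisors of $f$. For $a\in R_P^\times$, put
\[D_\nu(a)=\sum_{\substack{f\textrm{ monic},\ \deg f=\nu\\ f\equiv a\bmod P}}d(f).\]
For large $n$, the mean of $D_\nu(a)$ over $a\in R_P^\times$ has order of magnitude $(\nu+1)q^\nu/Q$.

\begin{thm}\label{thm: div}
There is an absolute constant $\delta>0$ such that, for all but $O(Q^{1-\delta})$ primes $P\in\Pri_n$, we have
\[D_\nu(a)=\E_{a'\in R_P^\times}D_\nu(a')+O\big(q^\nu Q^{-1-\delta}\big)\]
for all $a\in R_P^\times$ and all $\nu\geq(3/2-\delta)n$.
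\end{thm}

\begin{proof}
Let $\sF=\sK$, so that $K_P(y)=-Q^{1/2}T_P(y)$ for $y\neq0$. Let $\delta_0\leq1/20$ be a valid exponent in Theorem~\ref{thm: short} for $\e=1/20$, and put $\delta=\delta_0/3$. We may assume that $n$ is large.

We have $D_\nu(a)=\sum_{i+j=\nu}D_{ij}(a)$, where $D_{ij}(a)$ counts the pairs of monic polynomials, of degrees $i$ and $j$, whose product is $a$ mod $P$. If $i\geq n$ or $j\geq n$, then $D_{ij}(a)$ does not depend on $a$. There are at most $n$ other pairs $(i,j)$. So it suffices to show that, for $j\leq i<n$, the count $D_{ij}(a)$ is independent of $a$ up to an error $O(q^\nu Q^{-1-2\delta})$.

For $y\in R_P$, let $\rho(y)$ be the value of $\psi$ on the coefficient of $t^{n-1}$ in the representative of $y$ in $V_n$. Then $\rho(y)=\psi_P(cy)$ for some $c\neq0$. Under the pairing $\rho(xy)$, the annihilator of $V_i$ is $V_{n-i}$. So the indicator function of $t^i+V_i$ in $R_P$ is
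\[x\mapsto q^{i-n}\sum_{u\in V_{n-i}}\alpha_i(u)\,\rho(ux),\qquad\alpha_i(u)=\rho(-ut^i).\]
Note that $\alpha_i(u)$ depends only on the coefficient of $t^{n-i-1}$ in $u$. In particular, it does not depend on $P$.

Multiply the indicator function of $t^i+V_i$ at $x$ by that of $t^j+V_j$ at $ax^{-1}$, and sum over $x\in R_P^\times$. The terms with a zero frequency do not depend on $a$. The other terms add up to $-q^\nu Q^{-3/2}S$, where
\[S=\sum_{u\in V_{n-i}}\ \sum_{v\in V_{n-j}}\alpha_i(u)\,\alpha_j(v)\,T_P(c^2auv).\]
It remains to prove that $S\ll Q^{1/2-2\delta}$. Put $N_1=q^{n-i}$ and $N_2=q^{n-j}$. Then $N_1\leq N_2$, and $N_1N_2\leq Q^{1/2+\delta}$. If $N_1N_2\leq Q^{9/20}$, the trivial bound is enough. Otherwise, there are two cases.

If $N_1\geq Q^{1/10}$, we apply Theorem~\ref{thm: short}(iii) to $\alpha_i$ and to $B=c^2aV_{n-j}\setminus\{0\}$.

If $N_1<Q^{1/10}$, then $N_2>Q^{7/20}$. The function $\alpha_j$ is constant on the cosets of $V_{n-j-1}$. So, for each $u\neq0$, the sum over $v$ splits into sums of $T_P$ over progressions of size $N_2/q\geq Q^{3/10}$. We apply Theorem~\ref{thm: short}(ii) to these.

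In both cases,
\[|S|\leq N_1N_2\,Q^{-\delta_0}\leq Q^{1/2-2\delta}.\]
The exceptional primes depend on $i$, but not on $j$ or $a$. Their total number is $O(nQ^{1-\delta_0})=O(Q^{1-\delta})$.
\end{proof}

\end{document}
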